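\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\MM}{\mathcal M}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}

\begin{document}
\title{Exact multiplicity of self-similar solutions of the\\ parabolic-parabolic Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planar parabolic-parabolic Keller--Segel system has forward self-similar solutions of mass above $8\pi$ when its relaxation time $\tau$ is large. We count the positive self-similar solutions for every mass $M$ and every $\tau$. Masses above $8\pi$ occur if and only if $\tau>1/2$. In that case there is a maximal mass $M^*(\tau)$, and there is exactly one solution for $M\le8\pi$, exactly two for $8\pi<M<M^*(\tau)$, and exactly one for $M=M^*(\tau)$. The function $M^*$ is analytic and increasing. It leaves $8\pi$ at an exponentially small rate and is equivalent to $4\pi\tau/\log\tau$ at infinity. This settles the threshold and multiplicity questions of Biler, Corrias and Dolbeault.

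\medskip
\noindent{\bf Keywords} Keller--Segel model $\cdot$ chemotaxis $\cdot$ self-similar solution $\cdot$ critical mass $\cdot$ uniqueness $\cdot$ exact multiplicity

\noindent{\bf Mathematics Subject Classification} 35C06 $\cdot$ 35K40 $\cdot$ 34B40 $\cdot$ 92C17
\end{abstract}

\section{Introduction}\label{Sec:intro}

The Keller--Segel model describes cells which diffuse and, at the same time, climb the gradient of a chemical that they produce. In the plane the two effects have the same scaling, and the number of cells largely decides which one prevails. If the chemical adjusts instantaneously to the cells, the dividing line is the mass $8\pi$. If it responds with a delay, larger populations can escape aggregation and spread in a self-similar way. Our purpose is to find how long the delay must be, and how many self-similar regimes a population of given size has.

We consider the system
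\begin{equation}\label{KS}
n_t=\Delta n-\nabla\cdot(n\,\nabla c)\,,\qquad \tau\,c_t=\Delta c+n\,,\qquad t>0\,,\ x\in\R^2,
\end{equation}
for the cell density $n$ and the concentration $c$ of the chemical. The mass $M=\int_{\R^2}n\,{\rm d}x$ is conserved. For $\tau=0$, solutions are global if $M<8\pi$ and blow up if $M>8\pi$, under the usual moment assumptions \cite{BDP}, and each mass in $(0,8\pi)$ carries a single self-similar solution \cite{BKLN}. For $\tau>0$, global existence below $8\pi$ was proved in \cite{CC,Miz}, and the critical mass is treated for $\tau=1$ in \cite{Miz,Hos}. Global solutions of any given mass exist if $\tau$ is large enough \cite{BGK,CEM}.

Forward self-similar solutions have the form $n=t^{-1}u(\xi)$, $c=v(\xi)$ with $\xi=x/\sqrt t$, where
\begin{equation}\label{SS}
\Delta u-\nabla\cdot\Big(u\,\nabla v-\frac12\,\xi\,u\Big)=0\,,\qquad \Delta v+\frac\tau2\,\xi\cdot\nabla v+u=0\,.
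\end{equation}
We call \emph{profile} a pair of positive functions $u,v\in C^2(\R^2)$ which solve \eqref{SS} and tend to zero at infinity. Its mass is $M=\int_{\R^2}u\,{\rm d}\xi$.

\medskip
Let us review what is known about profiles. Naito, Suzuki and Yoshida \cite{NSY} proved that they are radial, satisfy $u=\sigma\,\e^{v-|\xi|^2/4}$ for some $\sigma>0$, and form a one-parameter family. They also showed that for $\tau\le1/2$ the admissible masses are exactly those in $(0,8\pi)$. Upper bounds on the mass were refined by Biler \cite{B06}.

Biler, Corrias and Dolbeault \cite{BCD} discovered that the supremum $M^*(\tau)$ of the admissible masses can exceed $8\pi$. They obtained
\begin{equation}\label{old}
\frac{4\pi}{\e}\,\frac{\tau-1}{\log\tau}\le M^*(\tau)\le 8\pi\,(\tau+1)\qquad(\tau>1)\,,
\end{equation}
and found \emph{at least} two profiles for each $M\in(8\pi,M^*)$. They introduced thresholds $\tau^*\le\tau^{**}$, lying between $1/2$ and $16.11\ldots$, such that $M^*=8\pi$ for $\tau\le\tau^*$ and $M^*>8\pi$ for $\tau>\tau^{**}$. Their computations suggested $\tau^*\in(0.62,0.64)$. They asked whether $\tau^*=\tau^{**}$, whether profiles of mass below $8\pi$ are unique, and what the exact multiplicity is above $8\pi$.

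The best answer known to us is due to Corrias, Escobedo and Matos \cite{CEM}. They proved uniqueness for $M<\widetilde M(\tau)$, where $\widetilde M(\tau)\in[4\pi,8\pi]$ and $\widetilde M(\tau)=8\pi$ if $\tau\le1/2$. The stability of profiles for small $\tau$ is established in \cite{CM,ACM}.

\medskip
We use the radial formulation of \cite{NSY,BCD} in a rescaled form. Set
\[
\alpha=\frac1\tau\,,\qquad \beta=2-\alpha\,,\qquad y=\frac\tau4\,|\xi|^2,\qquad U(y)=\frac{u(\xi)}\tau\,,\qquad S(y)=-\frac12\,\xi\cdot\nabla v(\xi)\,.
\]
Note that $\beta>0$ means $\tau>1/2$. With primes denoting derivatives in $y$, a profile solves
\begin{equation}\label{ODE}
y\,U'=-(\alpha y+S)\,U\,,\qquad S'+S=U\,,\qquad U(0)=\lambda\,,\quad S(0)=0\,,
\end{equation}
where $\lambda=u(0)/\tau$. We shall also use
\[
q(y)=y\,U(y)\,,\qquad m(y)=\int_0^yU\ds=S(y)+\int_0^yS\ds\,,\qquad \MM(\lambda,\alpha)=m(\infty)=\frac M{4\pi}\,.
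\]
The following facts are taken from \cite{NSY} and from Theorems 2 and 3 and Section 4.2 of \cite{BCD}. The quantities called $y$, $S$, $\phi$, $a$ in \cite{BCD} are our $4y/\tau$, $2S$, $2m$, $\tau\lambda/2$.
\begin{itemize}
\item[(F1)] For all $\lambda,\alpha>0$, problem \eqref{ODE} has a unique global solution, and $U,S>0$ on $(0,\infty)$. For fixed $\tau$, this gives a bijection between $\lambda\in(0,\infty)$ and the set of profiles.
\item[(F2)] $S(y)\le2\theta/(\e^\theta-1)<2$ for $y>0$, where $\theta=\min\{1,\alpha\}\,y$.
\item[(F3)] $\MM(\lambda,\alpha)\to2$ as $\lambda\to\infty$, for each $\alpha>0$.
\end{itemize}
It is clear from \eqref{ODE} that $U'<0$, $U\le\lambda\,\e^{-\alpha y}$ and $S\le\lambda\min\{y,1\}$. Hence $\MM\le\lambda/\alpha$, the function $S/y$ is integrable on $(0,\infty)$, and $\e^{\alpha y}U$ decreases to a positive limit.

Our results are summarized as follows.

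\begin{theorem}\label{Thm:Main}
\begin{itemize}
\item[\rm(i)] If $0<\tau\le1/2$, there is exactly one profile of mass $M$ for $0<M<8\pi$, and none for $M\ge8\pi$.
\item[\rm(ii)] If $\tau>1/2$, then $M^*(\tau)>8\pi$, and the number of profiles of mass $M$ is exactly
\[
\begin{cases}
1&\text{if }\ 0<M\le8\pi\,,\\
2&\text{if }\ 8\pi<M<M^*(\tau)\,,\\
1&\text{if }\ M=M^*(\tau)\,,\\
0&\text{if }\ M>M^*(\tau)\,.
\end{cases}
\]
\item[\rm(iii)] The map $M^*$ is an increasing analytic bijection from $(1/2,\infty)$ onto $(8\pi,\infty)$. There are constants $c_0,c_1>0$ such that
\[
M^*(\tau)-8\pi\sim c_1\,(2\tau-1)\,\e^{-\frac{c_0}{2\tau-1}}\quad\text{as }\tau\searrow\tfrac12\,,\qquad
M^*(\tau)=\frac{4\pi\,\tau}{\log\tau+O(1)}\quad\text{as }\tau\to\infty\,.
\]
\end{itemize}
\end{theorem}

Part (i) is known \cite{NSY,CEM}, and is included because our argument covers it at no cost. Parts (ii) and (iii) are new. They give $\tau^*=\tau^{**}=1/2$, which is below the value suggested by the computations of \cite{BCD}.

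The plan is the following. Section~\ref{Sec:Large} contains the estimates which produce profiles of large mass. In Section~\ref{Sec:Cumulated} we introduce the linearized and adjoint systems and state the detailed results. Their sign and monotonicity properties are established in Section~\ref{Sec:Qualitative}, and the theorems are proved in Section~\ref{Sec:Proofs}. Sections~\ref{Sec:Numerics} and~\ref{Sec:Conclusions} discuss the earlier numerical results and some open problems.

\section{Profiles of large mass}\label{Sec:Large}

We first show that concentrated profiles have mass above $8\pi$ as soon as $\tau>1/2$. Let
\[
\rho(y)=y\,\exp\Big(-\int_0^y\frac{1-\e^{-s}}s\ds\Big),\qquad
f_\alpha(y)=\frac{\e^{-\alpha y}}{\rho(y)^2}\,\big(2-2\,\e^{-y}-\alpha y\big)\,.
\]
We have $\rho'/\rho=\e^{-y}/y$, and $\rho$ is comparable to $\min\{y,1\}$. Near zero, $\rho=y+O(y^2)$ and $f_\alpha=\beta/y+O(1)$. The function
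\[
\Lambda(\alpha)=2+\beta\,(1+\log2)-\int_0^\infty\Big(f_\alpha(y)-\frac\beta y\,{\bf 1}_{\{y<1\}}\Big)\dy
\]
is smooth on $(0,\infty)$, and
\begin{equation}\label{Lambda2}
\Lambda(2)=2+2\int_0^\infty\frac{(y-1+\e^{-y})\,\e^{-2y}}{\rho(y)^2}\dy>2\,.
\end{equation}

\begin{proposition}\label{Prop:Expansion}
Let $0<\alpha_0<2$. As $\lambda\to\infty$, uniformly in $\alpha\in[\alpha_0,2]$,
\begin{equation}\label{expansion}
\MM(\lambda,\alpha)=2+\frac4\lambda\,\big(\beta\log\lambda-\Lambda(\alpha)\big)+O\big(\lambda^{-3/2}\log\lambda\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
As in \cite{NSY,BCD}, consider $\Sigma=\e^yS$, for which $\Sigma'=\e^yU$. Since $\beta\ge0$,
\[
(y\,\e^y\,\Sigma')'=\big(\e^y(1+\beta y)-\Sigma\big)\,\Sigma'\ge(1-\Sigma)\,\Sigma'\,.
\]
Thus $y\,\e^y\Sigma'\ge\Sigma-\Sigma^2/2$, which says that $\rho\,(1/\Sigma-1/2)$ is nonincreasing. Its limit at zero is $1/\lambda$, so that $\Sigma\ge\Sigma_0:=2\lambda\rho/(2+\lambda\rho)$. Put $R=S-\e^{-y}\Sigma_0\ge0$. The first equation in \eqref{ODE} gives
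\[
U=U_0\,\exp\Big(-\int_0^y\frac Rs\ds\Big)\le U_0\,,\qquad U_0:=\frac{4\lambda\,\e^{-\alpha y}}{(2+\lambda\rho)^2}\,.
\]
We have $\e^{-y}\Sigma_0'=U_0\,\e^{-\beta y}\rho/y\ge U_0\,\e^{-3y}$, and therefore $R'+R\le3y\,U_0$. Using the standard bound
\begin{equation}\label{E1}
\e^sE_1(s)\le\log(1+1/s)\,,\qquad E_1(s):=\int_s^\infty\e^{-y}\,\frac{{\rm d}y}y\,,
\end{equation}
we deduce that
\[
\sup R\le3\int_0^\infty s\,U_0\ds=O\Big(\frac{\log\lambda}\lambda\Big),\qquad
\int_0^\infty\frac Ry\dy\le3\int_0^\infty s\,U_0\log\Big(1+\frac1s\Big)\ds=O\Big(\frac{\log^2\lambda}\lambda\Big).
\]

Next we use the virial identity of \cite{B06,BCD}, in the form $(q-m+m^2/2)'=U\,(\int_0^yS\ds-\alpha y)$. Set $T(y)=\int_0^y\e^{-s}\Sigma_0\ds-\alpha y$, so that $|T|\le2y$. The preceding estimates yield
\[
\frac12\,\MM\,(\MM-2)=\int_0^\infty U_0\,T\dy+O\big(\lambda^{-2}\log^3\lambda\big)\,.
\]
We split the integral at $\delta=\lambda^{-1/2}$. On $(0,\delta)$,
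\[
U_0=\frac{4\lambda\,(1+O(y))}{(2+\lambda y)^2}\,,\qquad T=\beta y-\frac4\lambda\log\Big(1+\frac{\lambda y}2\Big)+O(y^2)\,.
\]
With $1+\lambda y/2$ as integration variable, we find that this interval contributes
\[
\frac4\lambda\,\Big(\beta\log\frac{\lambda\delta}2-\beta-2\Big)+O\big(\lambda^{-3/2}\log\lambda\big)\,.
\]
On $(\delta,\infty)$,
\[
U_0=\frac{4\,\e^{-\alpha y}}{\lambda\,\rho^2}\,\Big(1+O\Big(\frac1{\lambda\rho}\Big)\Big),\qquad T=2-2\,\e^{-y}-\alpha y+O\Big(\frac{\log\lambda}\lambda\Big),
\]
and the contribution is $\frac4\lambda\int_\delta^\infty f_\alpha\dy+O(\lambda^{-3/2}\log\lambda)$. The sum of the two is $\frac4\lambda(\beta\log\lambda-\Lambda)$, up to the same error.

Finally, $\MM\ge S(1)\ge\Sigma_0(1)/\e$ stays away from zero. Hence $\MM-2=O(\lambda^{-1}\log\lambda)$, and \eqref{expansion} follows from $\frac12\MM(\MM-2)=(\MM-2)+\frac12(\MM-2)^2$.
\end{proof}

The next estimate closes the gap in \eqref{old}.

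\begin{proposition}\label{Prop:LargeTau}
There is a constant $C$ such that, for all large $\tau$,
\[
\frac\tau{\log\tau+C}\le\sup_{\lambda>0}\MM(\lambda,1/\tau)\le\frac\tau{\log\tau}+\frac{C\,\tau}{\log^2\tau}\,.
\]
\end{proposition}

\begin{proof}
Let $\alpha\le1/2$. The decreasing function $V=\e^{\alpha y}U$ satisfies
\begin{equation}\label{V}
\Big(\frac1V\Big)'=\frac S{y\,V}=\frac{\e^{-\alpha y}}y\int_0^y\e^{-(1-\alpha)s}\,\frac{V(y-s)}{V(y)}\ds\,.
\end{equation}
The right hand side is at least $(\e^{-\alpha y}-\e^{-y})/y$, so $1/V(y)\ge\log\tau-E_1(\alpha y)$. If $y\ge\sqrt\tau$ and $\tau$ is large, then $E_1(\alpha y)\le\frac23\log\tau$ by \eqref{E1}, whence
\[
U(y)\le\frac{\e^{-\alpha y}}{\log\tau}+\frac{3\,E_1(\alpha y)}{\log^2\tau}\,.
\]
The upper bound follows, since $\int_0^\infty E_1\ds=1$ and $m(\sqrt\tau)\le2+2\sqrt\tau$ by (F2).

For the lower bound take $\lambda=1/2$. Then $S/y\le1/(1+y)$, so that for $0\le s\le y$
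\[
\frac{V(y-s)}{V(y)}\le\frac{1+y}{1+y-s}\le1+\frac{s\,(1+s)}{1+y}\,.
\]
The right hand side of \eqref{V} is thus at most $2$ for $y\le1$, and at most $\frac{\e^{-\alpha y}}{(1-\alpha)y}+\frac C{y^2}$ for $y\ge1$. This gives $1/V(\infty)\le\log\tau+C$, and $\MM\ge\tau\,V(\infty)$.
\end{proof}

\section{Variations of the cumulated density and main results}\label{Sec:Cumulated}

To count profiles we differentiate the mass with respect to $\lambda$. The bounded function $w=\log U+\alpha y$ solves
\[
w(y)=\log\lambda-\int_0^yG(y,s)\,\e^{w(s)-\alpha s}\ds\,,\qquad 0\le G(y,s):=\int_s^y\e^{s-t}\,\frac{{\rm d}t}t\le\log\Big(1+\frac1s\Big).
\]
This equation is analytic in $(w,\lambda,\alpha)\in C_b[0,\infty)\times(0,\infty)^2$. Its linearization in $w$ is the identity plus a Volterra operator whose kernel is dominated by an integrable function of $s$, and is therefore invertible. By the implicit function theorem and (F1), $w\in C_b[0,\infty)$ and $\MM$ are analytic in $(\lambda,\alpha)$.

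We define
\[
z=\lambda\,\partial_\lambda\log U\,,\qquad\eta=\lambda\,\partial_\lambda S\,,\qquad\mu=\lambda\,\partial_\lambda m\,,\qquad W=\mu-\eta\,.
\]
The function $z$ is bounded, $z(0)=1$, $\eta(0)=\mu(0)=\eta(\infty)=0$, and
\begin{equation}\label{Lin}
y\,z'=-\eta\,,\qquad\eta'+\eta=U z=\mu'\,,\qquad W'=\eta=\mu-W\,.
\end{equation}
We say that $\lambda$ is \emph{critical} if $\mu(\infty)=\lambda\,\partial_\lambda\MM=0$.

Our main tool is the adjoint system
\begin{equation}\label{Adj}
K'=U\,(h-1)\,,\qquad h'=h-\frac Ky\,,\qquad K(\infty)=h(\infty)=0\,.
\end{equation}
We solve it in the integral form
\begin{equation}\label{AdjInt}
K(y)=\int_y^\infty U\,(1-h)\ds\,,\qquad h(y)=\int_y^\infty\e^{y-s}\,\frac{K(s)}s\ds\,.
\end{equation}
Eliminating $h$ gives a Volterra equation for $K$ whose kernel is dominated by the integrable function $S(s)/s$. It has a unique solution $K\in C_b[0,\infty)$, and
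\begin{equation}\label{decay}
|K(y)|\le C\,\e^{-\alpha y}\,,\qquad|h(y)|\le C\,\e^{-\alpha y}\log(1+1/y)\,.
\end{equation}
If three functions $Z,H,\nu$ satisfy $yZ'=-H+g_1$ and $H'+H=UZ+g_2=\nu'$, then \eqref{Adj} gives
\begin{equation}\label{duality}
(KZ-hH+\nu)'=\frac{K\,g_1}y+(1-h)\,g_2\,.
\end{equation}

Applied to $(z,\eta,\mu)$, this shows that $Kz-h\eta+\mu$ is constant, and so $K(0)=\mu(\infty)$. Assume now that $\lambda$ is critical. Then
\begin{equation}\label{first}
h\,\eta-K z=\mu\,,\qquad K(0)=0\,.
\end{equation}
By \eqref{Adj} and \eqref{decay}, $K=O(y\,|\log y|)$ near zero. Hence $h$ is continuous on $[0,\infty)$ and $K/q\to h(0)-1$ as $y\to0$. Introduce the quotient
\begin{equation}\label{omega}
\omega(y)=\frac{\e^{-2y}\,K(y)}{q(y)}\,.
\end{equation}
Since $K/q$ is bounded, $\omega(\infty)=0$.

\begin{lemma}\label{Lem:Second}
If $\lambda$ is critical, then
\[
\lambda^2\,\partial_\lambda^2\MM=\int_0^\infty\e^{2y}\,\eta^2\,\omega'\dy\,,\qquad\partial_\alpha\MM=-\int_0^\infty K\dy\,.
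\]
\end{lemma}

\begin{proof}
Apply \eqref{duality} to $(Z,H,\nu)=\lambda\,\partial_\lambda(z,\eta,\mu)$, for which $g_1=0$ and $g_2=Uz^2$. Using \eqref{Lin}, \eqref{Adj} and $(\e^{2y}\eta^2)'=2\,\e^{2y}\eta\,Uz$, we get
\[
\lambda^2\,\partial^2_\lambda\MM=-\int_0^\infty K'z^2\dy=-2\int_0^\infty\frac{Kz\,\eta}y\dy=-\int_0^\infty\omega\,(\e^{2y}\eta^2)'\dy\,.
\]
One more integration by parts gives the first formula, because $\e^{2y}\eta^2\omega=\eta^2K/q$ vanishes at $0$ and at $\infty$. For the second one, apply \eqref{duality} to $\partial_\alpha(\log U,S,m)$, for which $g_1=-y$ and $g_2=0$.
\end{proof}

We can now state the detailed results.

\begin{theorem}\label{Thm:Shape}
If $\alpha\ge2$, then $\partial_\lambda\MM>0$ for all $\lambda>0$. If $0<\alpha<2$, there is exactly one critical value $\lambda^*(\alpha)$. It satisfies $\partial_\lambda^2\MM(\lambda^*,\alpha)<0$. The function $\MM(\cdot,\alpha)$ increases from $0$ to $\MM(\lambda^*,\alpha)>2$ on $(0,\lambda^*]$, and decreases to $2$ on $[\lambda^*,\infty)$.
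\end{theorem}

\begin{theorem}\label{Thm:Max}
The function $M^*$ is analytic on $(1/2,\infty)$ and has a positive derivative there. As $\tau\searrow1/2$,
\begin{equation}\label{near}
M^*(\tau)-8\pi=(1+o(1))\,16\pi\,\beta\,\exp\Big(-1-\frac{\Lambda(\alpha)}\beta\Big).
\end{equation}
\end{theorem}

Showing that all turning points of a solution curve turn in the same direction is a classical route to exact multiplicity; see \cite{KLO,OS}. The derivatives of the mass along a shooting family were studied for a Liouville equation in \cite{DET}. What is specific here is the way the direction is found: we prove that $\omega$ is decreasing at every critical $\lambda$.

\begin{remark}
Theorem 4 in the arXiv version of \cite{BCD} is stated with the strict inequality $\tau^*>1/2$. For $\tau>1/2$, the estimate behind it gives $M\le8\pi$ only for a bounded range of $u(0)$, so what it proves is $\tau^*\ge1/2$. By Proposition~\ref{Prop:Expansion}, equality holds.
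\end{remark}

\section{Qualitative properties of $S$, $z$ and $K$}\label{Sec:Qualitative}

\subsection{Preliminary estimates}

The estimates of this subsection hold for every $\lambda>0$. We begin with a barrier for $q$.

\begin{lemma}\label{Lem:Barrier}
Let $0<\alpha\le2$ and $b=\frac12\max\{1-\alpha,0\}$. The inequality
\begin{equation}\label{barrier}
q\le S-\frac{S^2}2+y\,\Big(b-\frac{S^3}6\Big)
\end{equation}
holds for all $y\ge0$ if $\alpha\ge1$, and for $0\le y\le1/2$ if $\alpha<1$.
\end{lemma}

\begin{proof}
Let $F$ be the left hand side minus the right hand side. From \eqref{ODE} we have
\[
\Big(q-S+\frac{S^2}2\Big)'=-\alpha q+S\,(1-S)\,,\qquad yS'=q-yS\,.
\]
It follows that $F'=(S^2/2-\alpha)\,F+A+yB$, where
\begin{align*}
A&=-\frac{S^2}4\,\Big[\Big(S-\frac43\Big)^2+\frac29\Big]+\Big[(1-\alpha)\Big(S-\frac{S^2}2\Big)-b\Big],\\
B&=b\,\Big(\frac{S^2}2-\alpha\Big)-\frac{S^5}{12}-\frac{3-\alpha}6\,S^3.
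\end{align*}
Since $0\le S-S^2/2\le1/2$ by (F2), the last bracket in $A$ is nonpositive, and so $A\le0$.

If $\alpha\ge1$, then $B\le0$. If $\alpha<1$, then $B\le S^2(1/4-S/3)$, which is nonpositive for $S\ge3/4$. In the remaining case, $S\le3/4$ and $y\le1/2$, we have $A\le-S^2/8$ and $yB\le S^2/8$. Thus $A+yB\le0$ in all cases, and $F(0)=0$ implies $F\le0$.
\end{proof}

\begin{lemma}\label{Lem:Bounds}
\begin{itemize}
\item[\rm(a)] If $1\le\alpha\le2$, then $2S<\alpha+(4-\alpha)\,\e^{-y}$ for all $y\ge0$.
\item[\rm(b)] If $0<\alpha<1$, then at $y=1/2$ we have $U\le3/2$ and $S+\frac43\,q<(4-\alpha)\,\e^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\bar S=\frac\alpha2+(2-\frac\alpha2)\,\e^{-y}$ solves $\bar S'+\bar S=\alpha/2$, and $\bar S(0)>S(0)$. Suppose that there is a first $y>0$ with $S=\bar S$. At that point $U=S'+S\ge\alpha/2\ge1/2$.

With $\vartheta=1-\e^{-y}$, we also have $1-S/2=(1-\alpha/4)\,\vartheta\le\frac34\,\vartheta$ there. Since $\tanh(y/2)\le y/2$, we get $\vartheta/y\le1-\vartheta/2\le(2+S)/4$. Now \eqref{barrier} and the inequality $S^3\ge3S^2-\frac94S$ give
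\[
U\le\frac3{16}\,S\,(2+S)-\frac{S^3}6\le\frac34\,S-\frac5{16}\,S^2\le\frac9{20}\,,
\]
a contradiction.

(b) At $y=1/2$, \eqref{barrier} reads $q\le S-S^2/2-S^3/12+(1-\alpha)/4$. Hence $U=2q\le3/2$. Using $S^3\ge3S-2$, we also find
\[
S+\frac43\,q\le2S-\frac23\,S^2+\frac29+\frac{1-\alpha}3\le\frac{31}{18}+\frac{1-\alpha}3<\frac35\,(4-\alpha)\,,
\]
and $3/5<\e^{-1/2}$.
\end{proof}

\subsection{Sign properties}

\begin{lemma}\label{Lem:z}
For all $\lambda,\alpha>0$, the function $z$ has at most one zero in $(0,\infty)$.
\end{lemma}

\begin{proof}
This is a Sturm comparison with the functions $S-k$, $k\in\R$. Set
\[
\chi=\alpha y+\frac SU\,,\qquad X_k=\e^y\,\big(y\,S'z+(S-k)\,\eta\big)\,.
\]
By \eqref{ODE} and \eqref{Lin},
\[
X_k'=\e^y\,Uz\,(1-k-\chi)\,,\qquad\chi'=\alpha+1-\frac SU+\frac SU\,\Big(\alpha+\frac Sy\Big).
\]
In particular $\chi'>0$ wherever $\chi\le1$. So once $\chi$ has reached a level not exceeding $1$, it stays strictly above that level.

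The zeros of $z$ are simple. Suppose that $y_1<y_2$ are the first two, and take $k=S(y_1)>0$. Then $X_k(0)=X_k(y_1)=0$, so $\chi=1-k$ somewhere in $(0,y_1)$, and $\chi>1-k$ on $[y_1,\infty)$. Since $z<0$ on $(y_1,y_2)$, it follows that $X_k>0$ there.

Choose $y_3\in(y_1,y_2)$ with $z'(y_3)=0$, that is, $\eta(y_3)=0$. Then $X_0(y_3)=X_k(y_3)>0$, which forces $S'(y_3)<0$. Thus $S>U$ at $y_3$, and $\chi>1$ on $[y_3,\infty)$. Consequently $X_0$ increases on $(y_3,y_2)$, and $X_0(y_2)>0$. This means $\eta(y_2)>0$, that is, $z'(y_2)<0$. This is impossible, as $z<0$ to the left of $y_2$.
\end{proof}

\begin{lemma}\label{Lem:Signs}
If $\lambda$ is critical, then $\mu$, $W$, $K$, $h$ and $-h'$ are positive on $(0,\infty)$, and $h(0)>1$. Moreover,
\begin{equation}\label{virial}
\int_0^\infty\big[K\,(S-\alpha)-q\,h\big]\dy=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_0^\infty Uz\dy=0$, Lemma~\ref{Lem:z} shows that $z$ changes sign exactly once. So $\mu$ first increases and then decreases to zero, and $\mu>0$. From $(\e^yW)'=\e^y\mu$ we get $W>0$.

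Consider $D=\mu-U\int_0^yz\ds$. It vanishes at $0$ and at $\infty$, and $D'=-U'\int_0^yz\ds$ is positive at first and changes sign at most once. Hence $D>0$.

Let $j=K-yh=-y\,h'$. By \eqref{Adj},
\[
j'-j=h\,(U-1)-U\,,\qquad j(\infty)=0\,.
\]
For large $y$ we have $h<1$, so that $K>0$ and $h>0$ by \eqref{AdjInt}. Then $(\e^{-y}j)'<0$, and $j>0$, for large $y$. Suppose that $j$ has a largest zero $y_0>0$. At that point $h>0$, $K=yh$ and $j'\ge0$. Since $\int_0^yz\ds=yz+W$, identity \eqref{first} at $y_0$ becomes
\[
\mu=h\,(\eta-yz)=h\,\Big(\mu-\int_0^{y_0}z\ds\Big).
\]
Multiplying by $U$ gives $U\mu=h\,\big((U-1)\,\mu+D\big)>h\,(U-1)\,\mu$. Hence $j'(y_0)<0$, a contradiction.

Therefore $j>0$ on $(0,\infty)$. It follows that $h'<0$, $h>0$ and $K=j+yh>0$. As $K(0)=0$ and $K'=U(h-1)$, we must have $h(0)>1$. Finally, \eqref{virial} is obtained by integrating
\begin{equation}\label{Pi1}
\big(K\,(1-\alpha y-S)+q\,(1-h)\big)'=K\,(S-\alpha)-q\,h\,.\qedhere
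\end{equation}
\end{proof}

\subsection{A new monotonicity property}

\begin{proposition}\label{Prop:Monotone}
If $0<\alpha<2$ and $\lambda$ is critical, then $\omega'<0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Set $p=1+\beta+\beta y$, and define
\[
\Pi=K\,(1-S+\beta y)+q\,(1-h)\,,\qquad Y=\e^y\,\Big(S+\frac{q\,h}K\Big)=\e^yS+\frac{\e^{-y}h}\omega\,.
\]
The function $\Pi$ is the expression differentiated in \eqref{Pi1}, plus $2yK$. From \eqref{ODE}, \eqref{Adj} and \eqref{Pi1} we obtain
\begin{equation}\label{three}
\omega'=-\frac{\omega\,\Pi}{y\,K}\,,\qquad Y'=-\frac{\e^{-y}\,h\,\omega'}{\omega^2}\,,\qquad\Pi'+\Pi=K\,p-q\,.
\end{equation}
So $-\omega'$ and $Y'$ have the sign of $\Pi$. Since $\omega>0$ and $\omega(\infty)=0$, it is enough to prove that $\Pi$ has no zero in $(0,\infty)$. We shall see that a zero would force a lower bound on $Y$ which is incompatible with Lemma~\ref{Lem:Bounds}.

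\medskip\noindent\emph{Step 1. At any zero of $\Pi$ in $(0,\infty)$, we have $\Pi'>0$ and $Y\ge4-\alpha$.}

Let $\Pi_0=\eta\,(1-S+\beta y)-q\,z$. By \eqref{ODE}, \eqref{Lin} and \eqref{first},
\[
\Pi_0'+2\,\Pi_0=p\,\eta=p\,W'\,,\qquad K\,\Pi_0-\eta\,\Pi=q\,W\,.
\]
With $N=\e^{2y}p$, the first identity gives $\e^{2y}\Pi_0=NW-\int_0^yN'W\ds$. At a zero $y$ of $\Pi$, the second one then yields
\begin{equation}\label{qK}
\frac qK=\frac{\Pi_0}W=p-\e^{-2y}\int_0^yN'(s)\,\frac{W(s)}{W(y)}\ds\,.
\end{equation}
Since $N'>0$ and $W>0$, we get $q/K<p$, and $\Pi'(y)>0$ by \eqref{three}.

Moreover, $\e^yW$ is increasing because $\mu>0$, so $W(s)/W(y)\le\e^{y-s}$. We also have
\[
\int_0^yN'(s)\,\e^{-s}\ds=\e^yp+\e^y(1+\beta y)-2-\beta\,.
\]
Thus \eqref{qK} implies $\e^y\,(q/K+1+\beta y)\ge2+\beta=4-\alpha$. When $\Pi(y)=0$, the left hand side is exactly $Y(y)$.

\medskip
Suppose now that $\Pi$ has a zero. By Step 1 this zero is unique, and $\Pi$ passes there from negative to positive values. So $Y$ attains its global minimum there, and
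\begin{equation}\label{H}
Y\ge4-\alpha\quad\text{on }(0,\infty)\,.
\end{equation}

\noindent\emph{Step 2. Inequality \eqref{H} is impossible if $1\le\alpha<2$.}

It says that $qh\ge K\,\big((4-\alpha)\,\e^{-y}-S\big)$. Inserting this in \eqref{virial} gives
\[
0\le\int_0^\infty K\,\big(2S-\alpha-(4-\alpha)\,\e^{-y}\big)\dy\,.
\]
The integrand is negative by Lemmas~\ref{Lem:Bounds}(a) and~\ref{Lem:Signs}.

\medskip\noindent\emph{Step 3. Inequality \eqref{H} is impossible if $0<\alpha<1$.}

Letting $y\to0$ in \eqref{H} gives $h(0)/(h(0)-1)>3$, that is, $h(0)<3/2$. As $h$ is decreasing, $h-1\le h/3$ everywhere. Write $h_1=h(1/2)$ and $K_1=K(1/2)$. For $y\ge1/2$, the monotonicity of $U$ and $h$ and Lemma~\ref{Lem:Bounds}(b) give $K'\le Uh/3\le h_1/2$. By \eqref{AdjInt},
\[
h_1\le\int_0^\infty\e^{-s}\,\frac{K_1+s\,h_1/2}{s+1/2}\ds=J\,K_1+\frac{h_1}2\,\Big(1-\frac J2\Big),\qquad J:=\int_0^\infty\frac{\e^{-s}}{s+1/2}\ds\,.
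\]
The Cauchy--Schwarz inequality shows that $J\le1$. Therefore $h_1\le\frac{4J}{2+J}\,K_1\le\frac43\,K_1$. By Lemma~\ref{Lem:Bounds}(b) again,
\[
Y(1/2)\le\e^{1/2}\,\Big(S(1/2)+\frac43\,q(1/2)\Big)<4-\alpha\,,
\]
which contradicts \eqref{H}.
\end{proof}

\section{Proofs}\label{Sec:Proofs}

\subsection{Proof of Theorem \ref{Thm:Shape}}

Recall that $\MM>0$, that $\MM\to0$ as $\lambda\to0$, and that $\MM\to2$ as $\lambda\to\infty$.

Let $\alpha\ge2$. If $\lambda$ were critical, the integrand in \eqref{virial} would be negative, since $S<2\le\alpha$ and $K,h>0$. So there is no critical value, and $\partial_\lambda\MM>0$.

Let $0<\alpha<2$. By Proposition~\ref{Prop:Expansion}, $\MM>2$ for large $\lambda$. Hence $\MM(\cdot,\alpha)$ attains a maximum larger than $2$ at some $\lambda^*$. By Lemma~\ref{Lem:Second} and Proposition~\ref{Prop:Monotone}, $\partial_\lambda^2\MM<0$ at every critical value, because $\eta\not\equiv0$. Two distinct strict local maxima would enclose a local minimum, so $\lambda^*$ is the only critical value. Thus $\partial_\lambda\MM$ is positive on $(0,\lambda^*)$ and negative on $(\lambda^*,\infty)$. \qed

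\subsection{Proof of Theorem \ref{Thm:Max}}

Since the maximum is nondegenerate, $\lambda^*$ is an analytic function of $\alpha\in(0,2)$. So is $M^*=4\pi\,\MM(\lambda^*,\alpha)$. By Lemmas~\ref{Lem:Second} and~\ref{Lem:Signs},
\[
\frac{{\rm d}M^*}{{\rm d}\tau}=\frac{4\pi}{\tau^2}\int_0^\infty K\dy>0\,.
\]

Now let $\alpha\nearrow2$. We claim that $\lambda^*\to\infty$. Indeed, $\lambda^*\ge\alpha\,\MM(\lambda^*,\alpha)>2\alpha$, and a finite accumulation point $\lambda$ would satisfy $\MM(\lambda,2)\ge2$, contrary to Theorem~\ref{Thm:Shape}.

From $\MM(\lambda^*,\alpha)>2$, \eqref{expansion} and \eqref{Lambda2} we then get $\beta\log\lambda^*\ge\Lambda(\alpha)+o(1)\ge1$. So it suffices to maximize over $\lambda\ge\e^{1/\beta}$. On this range $\lambda^{-1/2}\log\lambda=o(\beta)$ uniformly, and \eqref{expansion} becomes
\[
\MM-2=\frac4\lambda\,\big(\beta\log\lambda-\Lambda(\alpha)+o(\beta)\big)\,.
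\]
For any $k\ge1$, the function $4\,(\beta\log\lambda-k)/\lambda$ has maximum $4\beta\,\e^{-1-k/\beta}$. It is attained at $\lambda=\e^{1+k/\beta}$, which lies in our range. Taking $k=\Lambda(\alpha)\pm o(\beta)$ proves \eqref{near}. \qed

\subsection{Proof of Theorem \ref{Thm:Main}}

By (F1), the profiles of mass $M$ correspond one-to-one to the solutions $\lambda$ of $4\pi\,\MM(\lambda,1/\tau)=M$. Parts (i) and (ii) therefore follow from Theorem~\ref{Thm:Shape}. Note that the decreasing branch stays strictly above $8\pi$.

The behavior of $M^*$ as $\tau\to\infty$ is Proposition~\ref{Prop:LargeTau}. Since $\Lambda$ is smooth and $1/\beta=\frac12+\frac1{2(2\tau-1)}$, formula \eqref{near} gives the behavior as $\tau\searrow1/2$, with $c_0=\Lambda(2)/2$ and some $c_1>0$. These two limits and the monotonicity in Theorem~\ref{Thm:Max} complete the proof of (iii). \qed

\section{Comparison with the numerical results}\label{Sec:Numerics}

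None of the proofs above relies on a numerical computation. The diagrams of \cite{BCD} show a mass curve with a single maximum when $\tau$ is large enough, and a maximal mass which grows with $\tau$. Theorems~\ref{Thm:Shape} and~\ref{Thm:Max} confirm both observations.

In those diagrams, however, masses above $8\pi$ appear only for $\tau$ near $0.63$. Formula \eqref{near} suggests the reason. A quadrature in \eqref{Lambda2} gives $c_0\approx1.57$. The factor $\e^{-c_0/(2\tau-1)}$ is then about $4\cdot10^{-4}$ at $\tau=0.6$ and of order $10^{-7}$ at $\tau=0.55$. The excess of mass is also confined to exponentially large values of $u(0)$. It is thus easily missed for $\tau$ between $1/2$ and $0.62$.

\section{Conclusions}\label{Sec:Conclusions}

The positive self-similar profiles of \eqref{KS} are now counted for all values of the parameters. For $\tau>1/2$ they form a curve with a single nondegenerate fold. A profile of mass $8\pi$ exists exactly when $\tau>1/2$. A profile of mass $M>8\pi$ exists exactly when $\tau\ge(M^*)^{-1}(M)$, and this minimal delay is equivalent to $M\log M/(4\pi)$ for large $M$.

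The dynamical meaning of the fold is left open. The long time convergence theorem of \cite{CEM} is stated for the masses at which uniqueness was known, and it is natural to expect that it extends to all $M\le8\pi$. For $8\pi<M<M^*(\tau)$, we conjecture that the less concentrated of the two profiles is stable, and that the other one lies on the boundary of its basin of attraction.

\begin{thebibliography}{99}

\bibitem{ACM} F. Alvarez Borges, K. Carrapatoso, S. Mischler, On the self-similar stability of the parabolic-parabolic Keller--Segel equation, arXiv:2311.00095.

\bibitem{B06} P. Biler, A note on the paper of Y. Naito ``Asymptotically self-similar solutions for the parabolic system modelling chemotaxis'', Banach Center Publ. 74 (2006), 33--40.

\bibitem{BCD} P. Biler, L. Corrias, J. Dolbeault, Large mass self-similar solutions of the parabolic-parabolic Keller--Segel model of chemotaxis, J. Math. Biol. 63 (2011), 1--32. The numbering used here is that of the 2009 version, arXiv:0908.4493.

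\bibitem{BGK} P. Biler, I. Guerra, G. Karch, Large global-in-time solutions of the parabolic-parabolic Keller--Segel system on the plane, Commun. Pure Appl. Anal. 14 (2015), 2117--2126.

\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c cot, T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, Math. Methods Appl. Sci. 29 (2006), 1563--1583.

\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, Electron. J. Differential Equations 2006, No. 44.

\bibitem{CC} V. Calvez, L. Corrias, The parabolic-parabolic Keller--Segel model in $\R^2$, Commun. Math. Sci. 6 (2008), 417--447.

\bibitem{CM} K. Carrapatoso, S. Mischler, Uniqueness and long time asymptotics for the parabolic-parabolic Keller--Segel equation, Comm. Partial Differential Equations 42 (2017), 291--345.

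\bibitem{CEM} L. Corrias, M. Escobedo, J. Matos, Existence, uniqueness and asymptotic behavior of the solutions to the fully parabolic Keller--Segel system in the plane, J. Differential Equations 257 (2014), 1840--1878.

\bibitem{DET} J. Dolbeault, M. J. Esteban, G. Tarantello, Multiplicity results for the assigned Gauss curvature problem in $\R^2$, Nonlinear Anal. 70 (2009), 2870--2881.

\bibitem{Hos} T. Hosono, Global existence for the fully parabolic Keller--Segel system with critical mass on the plane, arXiv:2602.03768.

\bibitem{KLO} P. Korman, Y. Li, T. Ouyang, Exact multiplicity results for boundary value problems with nonlinearities generalising cubic, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996), 599--616.

\bibitem{Miz} N. Mizoguchi, Global existence for the Cauchy problem of the parabolic-parabolic Keller--Segel system on the plane, Calc. Var. Partial Differential Equations 48 (2013), 491--505.

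\bibitem{NSY} Y. Naito, T. Suzuki, K. Yoshida, Self-similar solutions to a parabolic system modeling chemotaxis, J. Differential Equations 184 (2002), 386--421.

\bibitem{OS} T. Ouyang, J. Shi, Exact multiplicity of positive solutions for a class of semilinear problems, J. Differential Equations 146 (1998), 121--156.

\end{thebibliography}

\end{document}
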